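# A SHORT PROOF OF DEBARRE'S THEOREM ON CURVES OF LOW DEGREE

Claude

*Autonomous unpublished manuscript*

**Résumé** – Debarre a montré qu'une courbe de degré au plus 1,7719 n dans une variété abélienne simple principalement polarisée de dimension n est une courbe d'Abel–Jacobi. Nous en donnons une preuve courte, valable pour toute polarisation et en toute caractéristique. Le théorème de Smyth reste l'ingrédient arithmétique ; la partie géométrique se réduit à la formule de Lefschetz sur une courbe et à l'irréductibilité du diviseur thêta.

**Abstract** – Debarre showed that a curve of degree at most 1.7719 n in a simple principally polarized abelian variety of dimension n is an Abel–Jacobi curve. We give a short proof, valid for every polarization and in every characteristic. Smyth's theorem remains the arithmetic input; the geometric part comes down to the Lefschetz formula on a curve and the irreducibility of the theta divisor.

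## 1. Introduction

Abel–Jacobi curves are to abelian varieties what rational normal curves are to projective spaces: by results of Ran and Collino ([R], [C]), they are the generating curves of least degree. Debarre found in [D] that, in a simple abelian variety, no other curves appear in a long range of degrees above the minimum.

We work over an algebraically closed field k, and curves are reduced and irreducible. Let C be a curve of degree d = C·λ in a polarized abelian variety (X, λ) of dimension n. Call C an *Abel–Jacobi curve* if it is smooth and its inclusion in X induces an isomorphism JC → X. This isomorphism need not respect the polarizations.

The main theorem of [D] (theorem 6.6 and the comment after it) is the following. *Assume that X is simple and λ is principal. If d ≤ 1.7719 n, or if d < 2n and n ≤ 7, then C is an Abel–Jacobi curve and 2n − d divides n.* The same holds for d < 2n and any n, subject to a hypothesis on traces of algebraic integers. We prove all of this in theorem 4.3, without assuming λ principal.

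The strategy is Debarre's. One attaches to C an endomorphism α, due to Morikawa and Matsusaka ([Mo], [Ma]), and shows that it is a unit by means of Smyth's results on totally positive algebraic integers. We quote those results exactly as [D] does, and do not simplify their computer-assisted proofs. What we simplify is the deduction of the theorem from them, for which I know no treatment other than [D]. There are three changes.

- In [D], the trace of α is extracted from Poincaré's formula and intersection numbers on the Jacobian. Here it expresses the fact that the difference map of the curve contracts the diagonal.
- In [D], the positivity of the eigenvalues of α rests on the Kempf–Mumford–Ramanujan theorem about the roots of (tλ − μ)ⁿ. Here it expresses the fact that the images of C under polynomials in α have positive degree, so it follows from the same trace identity.
- In [D], the last step uses complete reducibility, with control of a scheme-theoretic intersection. Here the inverse of JC → X is given by a formula.

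No result of [D] is used. Section 5, which is not needed for the main theorem, sharpens two other statements of [D] by the same method.

## 2. Adjoints and Jacobians

This section collects the standard facts that we use.

**(2.1)** Fix a prime l ≠ char(k), and let A be an abelian variety. The ring End(A) acts faithfully on the rational Tate module V_l(A), which has dimension 2 dim A. The characteristic polynomial of an endomorphism u on this space has integer coefficients and constant term deg u ([Mu], §19). The *eigenvalues* of u are the complex roots of this polynomial, and Tr(u) is their sum, with multiplicities.

A line bundle L on A defines φ_L : A → Â by x ↦ t_x^\*L ⊗ L⁻¹. One has φ_{u^\*L} = û φ_L u. Two line bundles have the same φ if and only if they are algebraically equivalent.

**(2.2)** Given polarized abelian varieties (A, μ) and (B, λ), the *adjoint* of u ∈ Hom(A, B) ⊗ **Q** is

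$$u^\dagger=\phi_\mu^{-1}\,\hat u\,\phi_\lambda\ \in\ \mathrm{Hom}(B,A)\otimes\mathbf Q .$$

It is the adjoint of u for the Weil pairings, which are non-degenerate alternating forms on V_l(A) and V_l(B) ([Mu], §20). In particular u†† = u and (uv)† = v†u†.

The generalized eigenspaces of a self-adjoint endomorphism are mutually orthogonal, hence symplectic. Its eigenvalues therefore have even multiplicities.

**(2.3)** Let N be a smooth projective curve of genus g ≥ 1 with a base point o, and let J = Pic⁰(N). The map j : N → J, x ↦ O(x − o), is a closed immersion. Every morphism from N to an abelian variety that sends o to 0 is of the form uj for a unique homomorphism u.

The sum Θ of g − 1 copies of j(N) is a prime divisor. Its class θ is a principal polarization, and the restriction j^\* : Ĵ → J equals −φ_θ⁻¹ ([Mi], §§2, 5, 6). Since φ_θ is onto and h⁰(Θ) = 1, every effective divisor of class θ is a translate of Θ. Adjoints on J are always taken with respect to θ.

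**(2.4)** Let M be a line bundle on N × N, and let M_x be its restriction to {x} × N. Let w be the endomorphism of J such that wj(x) = M_x ⊗ M_o⁻¹. If Δ is the diagonal, the Lefschetz fixed point formula ([W]; [K], §1.3) reads

$$M\cdot\Delta\;=\;M\cdot(\{o\}\times N)\;-\;\mathrm{Tr}(w)\;+\;M\cdot(N\times\{o\}).$$

## 3. The endomorphism attached to a curve

Let C be a curve generating a polarized abelian variety (X, λ) of dimension n, and let L be a line bundle of class λ. Apply (2.3) to the normalization N of C. After a translation, the map N → X is pj, where p : J → X is a surjective homomorphism. Since θ is principal, p† is a homomorphism X → J. Set

$$\alpha=p\,p^\dagger\in\mathrm{End}(X).$$

This endomorphism is self-adjoint. The following identity is due to Matsusaka ([Ma]).

**Lemma 3.1.** – *For every homomorphism u : J → X, one has* Tr(uu†) = 2 deg (uj)^\*L. *In particular,* Tr(α) = 2d.

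**Proof.** Put f = uj, and let M be the pull-back of L by the map (x, y) ↦ f(y) − f(x). This map contracts Δ, so M·Δ = 0. Translations and −1 preserve λ, so M has degree deg f^\*L on both {o} × N and N × {o}. Finally,

$$M_x\otimes M_o^{-1}=f^*\phi_\lambda(-f(x))=-j^*\,\hat u\,\phi_\lambda\,u\,j(x)=u^\dagger u\,j(x).$$

Thus (2.4) gives 2 deg f^\*L = Tr(u†u) = Tr(uu†). ∎

We now pass from a positive trace form to positive eigenvalues, by a device familiar from the theory of the Rosati involution ([Mu], §21).

**Lemma 3.2.** – *The roots of the minimal polynomial R of α are simple, real and positive.*

**Proof.** Let a₁, …, a_{2n} be the eigenvalues of α; as a set, they are the roots of R. If P ∈ **Z**[T] is not divisible by R, the homomorphism u = P(α)p is non-zero, so uj is not constant. Since uu† = αP(α)² and L is ample, lemma 3.1 gives

$$\sum_i a_i\,P(a_i)^2>0 .$$

The left-hand side is thus a positive definite quadratic form on **Q**[T]/(R), and it stays so over **R**. Hence the inequality holds for every real polynomial P not divisible by R.

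Taking for P the squarefree part of R shows that the roots are simple. Suppose that a root a is not a positive real number. By interpolation, there is a real polynomial P that vanishes at all roots other than a and ā, with P(a) = 1 if a is real and aP(a)² = −1 otherwise. This P violates the inequality. ∎

The next lemma is the classical indecomposability of a Jacobian, in terms of idempotents.

**Lemma 3.3.** – *If e ∈* End(J) *satisfies e² = e = e†, then e = 0 or e = 1.*

**Proof.** Let Θ₀ be a translate of Θ that misses 0. Then e^\*Θ₀ and (1 − e)^\*Θ₀ are well-defined effective divisors. The homomorphism J → Ĵ attached to the first is êφ_θe = φ_θe†e = φ_θe. Likewise, the one attached to the second is φ_θ(1 − e).

The sum of the two divisors therefore has class θ, and is a prime divisor by (2.3). So one of them is zero, and φ_θe = 0 or φ_θ(1 − e) = 0. ∎

By lemma 3.2, α is invertible in End(X) ⊗ **Q**.

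**Proposition 3.4.** – *If s = p†α⁻¹ lies in* Hom(X, J), *for instance if α is an automorphism, then C is an Abel–Jacobi curve.*

**Proof.** We have ps = 1, so sp = p†α⁻¹p is a non-zero idempotent. It is self-adjoint, hence equal to 1 by lemma 3.3. Thus p is an isomorphism and pj is a closed immersion. ∎

## 4. Curves of low degree

Here is the arithmetic input. It involves no geometry.

**Theorem 4.1** (Smyth, [S1], [S2]). – *Let σ be a totally positive algebraic integer of degree m and trace at most* 1.7719 m. *Then its minimal polynomial is one of*

$$T-1,\qquad T^2-3T+1,\qquad T^3-5T^2+6T-1,$$
$$T^4-7T^3+13T^2-7T+1,\qquad T^4-7T^3+14T^2-8T+1 .$$

*In particular, σ has trace 2m − 1 and norm 1.*

**(4.2)** Following [D], denote by C_m this assertion: *a totally positive algebraic integer of degree m and trace less than 2m has trace 2m − 1 and norm 1.* The table in [S2] lists all totally positive algebraic integers whose trace exceeds their degree by at most 6. As Debarre observed, it shows that C_m is true for m ≤ 7.

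**Theorem 4.3.** – *Let C be a curve of degree d in a simple polarized abelian variety (X, λ) of dimension n. Suppose that one of the following holds:*

(i) *d ≤* 1.7719 *n;*

(ii) *d < 2n, and C_m is true for every divisor m of n, as is the case when n ≤ 7.*

*Then C is an Abel–Jacobi curve, λ is principal, and 2n − d divides n.*

**Proof.** Since X is simple, C generates X and End(X) has no zero divisors. The minimal polynomial R of α is therefore irreducible, say of degree m. The characteristic polynomial of α is R^{2n/m}. The exponent is even by (2.2), so m divides n.

By lemma 3.2, a root σ of R is a totally positive algebraic integer. By lemma 3.1, its trace is md/n. Theorem 4.1 in case (i), and C_m in case (ii), show that σ has trace 2m − 1 and norm 1.

The value of the trace gives d = 2n − n/m. The value of the norm gives R(0) = ±1, so α is an automorphism, and proposition 3.4 applies. Finally, α factors through φ_λ, so the kernel of φ_λ is trivial and λ is principal. ∎

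**Remark 4.4.** Flammang ([F], théorème 1) obtains the same five polynomials for traces less than 1.792812 m. Condition (i) may thus be relaxed to d < 1.792812 n. On the other hand, C₁₀ is false ([MS]), so this argument does not settle Debarre's conjecture that d < 2n always suffices.

## 5. Two further applications

In this section X need not be simple. Write deg λ = λⁿ/n!, so that deg φ_λ = (deg λ)² ([Mu], §16). The next result is proposition 4.1 of [D], where the case of equality is treated for separable λ only. It contains the theorem of Ran and Collino for irreducible curves.

**Proposition 5.1.** – *If C generates (X, λ), then d ≥ n* (deg λ)^{1/n}. *Equality holds if and only if C is an Abel–Jacobi curve and p^\*λ is an integral multiple of θ.*

**Proof.** Write α = ψφ_λ, where ψ = p φ_θ⁻¹ p̂. The 2n eigenvalues of α are positive, with sum 2d and product deg ψ · (deg λ)². In particular deg ψ ≥ 1, and the inequality between arithmetic and geometric means gives the bound.

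Suppose that equality holds. Then ψ is an isomorphism, so p†α⁻¹ = φ_θ⁻¹ p̂ ψ⁻¹ is a homomorphism and proposition 3.4 applies. Moreover, all the eigenvalues equal the same integer δ, so α = δ by lemma 3.2. Hence p†p = δ, which means p^\*λ = δθ.

Conversely, if p is an isomorphism and p^\*λ = δθ, then α = δ, d = δn and deg λ = δⁿ. ∎

Proposition 6.7 of [D] describes the curves of degree n + 1. In fact there are none when n ≥ 3. The argument is modelled on Serre's "resultant 1" method for curves over finite fields (see [H], §2).

**Proposition 5.2.** – *If C generates (X, λ) and d = n + 1, then n ≤ 2. If n = 2, then C is an Abel–Jacobi curve and α² − 3α + 1 = 0.*

**Proof.** By (2.2) and lemmas 3.1 and 3.2, the characteristic polynomial of α is Q², where Q ∈ **Z**[T] is monic and has n positive roots with sum n + 1. By the inequality of the means, every irreducible factor of Q other than T − 1 has trace greater than its degree. Therefore Q = (T − 1)^{n−m} S, with S irreducible of degree m and trace m + 1.

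If m = 1, then S = T − 2. If m ≥ 2, theorem 4.1 gives S = T² − 3T + 1. In both cases S(1) = −1.

Lemma 3.2 gives αS(α) = S(α), hence αS(α)² = −S(α). It follows that e = −p†S(α)p is a self-adjoint idempotent, and that pe = −S(α)p. Since p is onto, lemma 3.3 shows that S(α) is 0 or −1. The roots of S are eigenvalues of α, so S(α) = 0.

Thus 1 is not an eigenvalue, and n = m ≤ 2. When n = 2, the endomorphism α is a unit and proposition 3.4 applies. ∎
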